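\documentclass[twoside,a4paper,reqno,11pt]{amsart}
\usepackage[top=28mm,right=30mm,bottom=28mm,left=30mm]{geometry}
\usepackage{amsfonts, amsmath, amssymb, array, hyperref}

\renewcommand{\O}{\Omega}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\vs}{\vspace{2mm}}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{remk}{Remark}
\newtheorem*{definition}{Definition}

\begin{document}

\title[Few classes of prime order derangements]{Permutation groups with few classes of derangements of prime order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite transitive permutation group and let $\kappa(G)$ be the number of conjugacy classes of derangements of prime order in $G$. The quasiprimitive groups with $\kappa(G)=1$, which are called almost elusive, have been classified through the work of Burness and Hall, Hall, and Hou and Popescu. In this paper we consider all values of $\kappa(G)$. For every $k$, we determine the almost simple primitive groups with $\kappa(G) \leqs k$, apart from finitely many groups whose orders we bound. The socle is either an alternating group acting on small subsets, or ${\rm L}_2(p)$ for a prime $p$ such that $p-1$ or $p+1$ has only small prime factors. We deduce a structure theorem for the nonabelian minimal normal subgroups of an arbitrary transitive group with $\kappa(G) \leqs k$. We also extend the classification of almost elusive groups to all groups with a transitive minimal normal subgroup.
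\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $G \leqs {\rm Sym}(\O)$ be a finite transitive group of degree at least $2$, and let $H$ be the stabiliser of a point. A \emph{derangement} is an element of $G$ that moves every point, or equivalently, one whose conjugacy class avoids $H$. Jordan observed that such elements always exist, and Fein, Kantor and Schacher \cite{FKS} used the Classification of Finite Simple Groups to find one of prime power order. There need not be one of prime order, and in that case $G$ is said to be \emph{elusive} \cite{CGJKKMN}. Giudici \cite{G} proved that the elusive groups with a transitive minimal normal subgroup are precisely the groups ${\rm M}_{11} \wr A$ in product action on $12^m$ points, where $A \leqs S_m$ is transitive. Much of the interest in elusive groups came from the Polycirculant Conjecture, which has recently been disproved by Freedman and Lee \cite{FL}.

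Burness and Hall \cite{BH} call $G$ \emph{almost elusive} if its derangements of prime order form a single conjugacy class. They showed that a quasiprimitive group with this property is almost simple or $2$-transitive affine, and they found the primitive examples whose socle is alternating, sporadic or of Lie rank one. Hall \cite{Hall1,Hall2} treated the other quasiprimitive groups, leaving one possible family of unitary groups, and Hou and Popescu \cite{HP} have now shown that this family is empty. For quasiprimitive groups, we therefore understand the two smallest values of the following invariant.

\begin{definition}
We write $\kappa(G)$ for the number of conjugacy classes of derangements of prime order in $G$.
\end{definition}

In this paper we study the groups with $\kappa(G) \leqs k$ for an arbitrary $k$, and we do not restrict ourselves to quasiprimitive groups. Our first result extends the reduction theorem \cite[Theorem 1]{BH} in both respects.

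\begin{theorem}\label{t:red}
Let $G$ be a finite permutation group with a transitive minimal normal subgroup $N = T^m$, where $T$ is simple, and assume $G$ is not elusive.
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[{\rm (i)}] If $N$ is abelian, then $G$ is a primitive affine group of rank at most $\kappa(G)+1$.
\item[{\rm (ii)}] If $N$ is nonabelian, then $m \leqs \kappa(G)$, and the inequality is strict if $C_G(N) \ne 1$.
\end{itemize}
In particular, if $G$ is almost elusive then it is quasiprimitive.
\end{theorem}

Thus the classification in \cite{BH,Hall1,Hall2,HP} is valid in the full generality of Giudici's theorem. The bound $m \leqs \kappa(G)$ is attained for every $m$ (see Remark \ref{r:sharp}).

We now turn to almost simple primitive groups. Here the total number of classes of derangements tends to infinity with $|G|$, by a theorem of Burness and Tong-Viet \cite{BTV}. The examples in \cite{BH} show that this fails for $\kappa(G)$, and our main theorem accounts for every such failure. For integers $1 \leqs j < n/2$ and $a \geqs 1$, set
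\[
\D(n,j) = \{ r \mbox{ prime} \,:\, (n \bmod r) < (j \bmod r) \}, \qquad \theta(a) = \sum_{r} \frac{r-1}{2},
\]
where residues are taken in $\{0, \ldots, r-1\}$ and the sum is over the odd prime divisors of $a$. In Theorems \ref{t:main}--\ref{t:trans}, $k$ is any positive integer and
\[
F(k) = \exp\exp\left((k+2)^{c\log\log (k+2)}\right),
\]
where $c$ is a sufficiently large absolute constant.

\begin{theorem}\label{t:main}
Let $G$ be a finite almost simple primitive permutation group with point stabiliser $H$, and assume $|G|>F(k)$. Then $\kappa(G) \leqs k$ if and only if $(G,H)$ appears in Table \ref{tab:main} and the entry in the final column is at most $k$.
\end{theorem}

\begin{table}[h]
\[
\begin{array}{lll} \hline
G & H & \kappa(G) \\ \hline
S_n & S_{n-j} \times S_j & |\D(n,j)| \\
A_n & (S_{n-j} \times S_j) \cap G & |\D(n,j)| + \epsilon_1 - \epsilon_2 \\
{\rm PGL}_2(p) & P_1 & \theta(p+1)+1 \\
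& D_{2(p-1)} & \theta(p+1)+1 \\
& D_{2(p+1)} & \theta(p-1)+1 \\
{\rm L}_2(p) & P_1 & \theta(p+1)+\epsilon_3 \\
& D_{p-1} & \theta(p+1)+2 \\
& D_{p+1} & \theta(p-1)+2 \\ \hline
\end{array}
\]
\caption{The groups in Theorem \ref{t:main}}
\label{tab:main}
\end{table}

\begin{remk}\label{r:main}
We add a few words of explanation.
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[{\rm (a)}] In Table \ref{tab:main} we have $n \geqs 7$ and $1 \leqs j<n/2$, while $p \geqs 13$ is a prime and $P_1$ is a Borel subgroup. Each $\epsilon_i$ is $0$ or $1$. We have $\epsilon_1=1$ exactly when $\D(n,j)$ contains $n$ or $n-1$; $\epsilon_2=1$ exactly when $j$ is odd and $n \equiv 2 \pmod{4}$; and $\epsilon_3=1$ exactly when $p \equiv 3 \pmod{4}$. The formulae for $\kappa(G)$ do not require $|G|>F(k)$.
\item[{\rm (b)}] In the first two rows, $\kappa(G) \leqs k$ forces $j = O(k\log(k+1))$ (see Lemma \ref{l:j}).
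\item[{\rm (c)}] We do not list the groups with $|G| \leqs F(k)$. For $k=1$ they are given in \cite{BH,Hall1,Hall2,HP}. Our proof is independent of those lists and uses no machine computation, but it does depend on the Classification.
\item[{\rm (d)}] We make no claim that $F$ is optimal. It must grow at least exponentially, since $S_n$ has only $O(n\log\log n)$ classes of elements of prime order. Some Diophantine input is also unavoidable: applied to ${\rm L}_3(p)$ acting on $1$-spaces, the theorem implies that the largest prime factor of $p^2+p+1$ tends to infinity with $p$.
\item[{\rm (e)}] In Proposition \ref{p:prod} we characterise the families of non-affine primitive groups on which $\kappa$ is bounded. For affine groups we prove only the bound in Theorem \ref{t:red}(i).
\end{itemize}
\end{remk}

Theorem \ref{t:main} is derived from a statement about arbitrary subgroups of simple groups. Let $T$ be a nonabelian finite simple group and let $R$ be a proper subgroup. Write $\delta(T,R)$ for the number of $\Aut(T)$-classes of elements of prime order in $T$ that are disjoint from $R$. We say that $(T,R)$ is \emph{$k$-exceptional} if one of the following holds, up to conjugacy:
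\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[{\rm (E1)}] $T=A_n$ and $A_{n-j} \leqs R \leqs S_{n-j} \times S_j$, where $1 \leqs j<n/2$ and $|\D(n,j)| \leqs k+1$.
\item[{\rm (E2)}] $T={\rm L}_2(p)$ with $p$ prime, $R \leqs P_1$ or $R \leqs D_{p-1}$, and $\theta(p+1) \leqs k$.
\item[{\rm (E3)}] $T={\rm L}_2(p)$ with $p$ prime, $R \leqs D_{p+1}$ and $\theta(p-1) \leqs k$.
\end{itemize}

\begin{theorem}\label{t:simple}
Let $T$ be a nonabelian finite simple group with $|T|>F(k)$ and let $R<T$. If $\delta(T,R) \leqs k$, then $(T,R)$ is $k$-exceptional.
\end{theorem}

\begin{remk}\label{r:AS}
The closest earlier result is due to Anzanello and Spiga \cite{AS}, who prove that a large simple group $T$ has many $\Aut(T)$-classes of elements of some prime order. This corresponds to $R=1$. We take from their paper the idea of combining a theorem of Stewart \cite{St} with a bound on the prime factors of polynomial values. For general $R$ it is not enough to compare prime divisors, because $|R|$ and $|T|$ may have the same ones (consider ${\rm O}_4^{-}(q)<{\rm Sp}_4(q)$ with $q$ even). In bounded Lie rank we compare the ranks of Sylow subgroups instead, and this leads to a uniform argument.
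\end{remk}

Since Theorem \ref{t:simple} involves classes under the full automorphism group, it can be applied to any transitive group.

\begin{theorem}\label{t:trans}
Let $G$ be a finite transitive permutation group with point stabiliser $H$ and $\kappa(G) \leqs k$. Let $N = T_1 \times \cdots \times T_m \cong T^m$ be a nonabelian minimal normal subgroup of $G$, with $T$ simple.
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[{\rm (i)}] If $N$ is transitive, then $G={\rm M}_{11} \wr A$ is elusive, or $|G| \leqs F(k)$, or $m \leqs k$ and $(T_1,T_1 \cap H)$ is $k$-exceptional.
\item[{\rm (ii)}] In general, either $|T| \leqs F(k+m)$, or $(T_i,R_i)$ is $k$-exceptional for some $i$, where $R_i$ is the projection of $H \cap N$ to $T_i$.
\end{itemize}
\end{theorem}

One might hope for a bound in (ii) that does not involve $m$, but there is none. Indeed, we show in Proposition \ref{p:ex} that every nonabelian simple group occurs in the socle of an elusive group, and also in the socle of a transitive group with any prescribed value of $\kappa$.

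\vs

\noindent \textbf{Notation.} We follow \cite{KL} for simple groups and for Aschbacher's subgroup collections. The dihedral group of order $n$ is $D_n$. For a prime $r$, the \emph{$r$-rank} of a finite group is the largest $d$ such that it contains $(C_r)^d$. We write $\Phi_n$ for the $n$th cyclotomic polynomial, $\varphi$ for Euler's function and $P^{+}(a)$ for the largest prime factor of $a$. The constants $c_1,c_2,\ldots$, and those implied by the $O$-notation, are absolute.

\section{A reduction theorem}\label{s:red}

Here we prove Theorem \ref{t:red}, by refining the argument in \cite[Section 2]{BH}. Let $H$ be a point stabiliser. As $N$ is transitive, we have $G=NH$, and an element of $N$ is a derangement if and only if it has no $N$-conjugate in $H \cap N$.

If $N$ is abelian, then it is regular and $H$ acts irreducibly on it, so $G$ is a primitive affine group. The nontrivial elements of $N$ are derangements of prime order and their $G$-classes are the nontrivial orbits of $H$. This gives (i).

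Now let $N = T_1 \times \cdots \times T_m$ be nonabelian and let $R_i$ be the projection of $H \cap N$ to $T_i$. Then $H$ permutes the pairs $(T_i,R_i)$ transitively. The \emph{support} of an element of $N$ is the set of coordinates in which it is nontrivial, and $G$-conjugate elements have supports of equal size. We claim that $N$ contains at least $m$ $G$-classes of derangements of prime order.

Suppose that some $z \in T_1$ of prime order $r$ has no $T_1$-conjugate in $R_1$. Then every element of order $r$ in $N$ with first coordinate $z$ is a derangement. Supports of all sizes $1, \ldots, m$ occur among these elements, so the claim holds.

If there is no such $z$, then either $R_1=T_1$, or $T_1$ is elusive on the cosets of $R_1$. In the latter case $(T_1,R_1) = ({\rm M}_{11},{\rm L}_2(11))$ by \cite{G}. So $H \cap N$ is a subdirect product of the nonabelian simple groups $R_i$. By Scott's lemma, it is a direct product of full diagonal subgroups, one for each part of an $H$-invariant partition of $\{1, \ldots, m\}$. The parts have a common size $l$.

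Assume $l \geqs 2$. For each $1 \leqs i<m$ there is an $i$-element subset that is not a union of parts, and every element of $N$ with this support is a derangement. Since $|T|$ has at least three prime divisors, we obtain at least $3(m-1) \geqs m$ classes, as claimed.

Assume $l=1$. Since $N \not\leqs H$, we have $N=({\rm M}_{11})^m$ and $H \cap N = {\rm L}_2(11)^m$. This subgroup is self-normalising in $N$, so $C_G(N)=1$ and $H=N_G(H \cap N)$. As ${\rm M}_{11}$ has no outer automorphisms, $G={\rm M}_{11} \wr A$ in product action on $12^m$ points. This group is elusive, contrary to our hypothesis. The claim follows.

The normal subgroup $C_G(N)$ is semiregular and meets $N$ trivially, so if it is nontrivial then it provides a further class of derangements of prime order. This proves (ii). Finally, if $\kappa(G)=1$ then either $G$ is primitive by (i), or $C_G(N)=1$ and $N$ is the only minimal normal subgroup. In both cases $G$ is quasiprimitive, and Theorem \ref{t:red} is proved.

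\begin{rem}\label{r:sharp}
Let $L \leqs {\rm Sym}(\Gamma)$ and let $g=(g_1, \ldots, g_m)\pi \in L \wr S_m$ have prime order. The product of the $g_i$ around each nontrivial cycle of $\pi$ is $1$, so after conjugating by an element of $L^m$ we may assume that $g_i=1$ whenever $\pi$ moves $i$. Hence $g$ is a derangement on $\Gamma^m$ if and only if $g_i$ is a derangement on $\Gamma$ for some $i$ fixed by $\pi$. For example, take $L=S_p$ of prime degree $p>\max\{m,3\}$. The derangements of prime order in $L \wr S_m$ are then the elements of order $p$ in $L^m$, and thus $\kappa(L \wr S_m)=m$. A related count appears in \cite[Section 4]{HP}.
\end{rem}

\section{Symmetric and alternating groups}\label{s:sym}

In this section we verify the first two rows of Table \ref{tab:main} and prove Theorem \ref{t:simple} for $T=A_n$.

\subsection{Actions on subsets}

Fix integers $n \geqs 7$ and $1 \leqs j<n/2$.

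\begin{lem}\label{l:sets}
Let $x \in S_n$ have prime order $r$ and exactly $t$ fixed points. Then $x$ is a derangement on $j$-element subsets if and only if $t< (j \bmod r)$.
\end{lem}

\begin{proof}
The number of fixed points in an $x$-invariant $j$-set is congruent to $j$ modulo $r$, so such a set exists only if $t \geqs (j \bmod r)$. Conversely, assume this inequality and let $b \geqs 0$ be the largest integer with $b \leqs \min\{t,j\}$ and $b \equiv j \pmod{r}$. Then $b=j$ or $b>t-r$, and in both cases $j-b<n-t+r$. So $(j-b)/r$ is at most the number $(n-t)/r$ of $r$-cycles of $x$, and we can form an invariant $j$-set from $b$ fixed points and $(j-b)/r$ of these cycles.
\end{proof}

\begin{prop}\label{p:sets}
The values of $\kappa(G)$ in Table \ref{tab:main} are correct for $G=S_n$ and $G=A_n$.
\end{prop}

\begin{proof}
In Lemma \ref{l:sets} we have $t \equiv n \pmod{r}$. So $S_n$ contains a derangement of order $r$ if and only if $r \in \D(n,j)$, in which case these derangements are the products of $\lfloor n/r \rfloor$ disjoint $r$-cycles. This $S_n$-class lies in $A_n$ unless $r=2$ and $n \equiv 2 \pmod{4}$, and it splits in $A_n$ if and only if $r \in \{n-1,n\}$. It remains to note that $2 \in \D(n,j)$ if and only if $n$ is even and $j$ is odd.
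\end{proof}

As in \cite[Section 3.1]{BH}, we will use the classical fact that every prime power dividing $\binom{n}{j}$ is at most $n$.

\begin{lem}\label{l:j}
If $|\D(n,j)| \leqs k+1$, then $j=O(k\log(k+1))$.
\end{lem}

\begin{proof}
Each prime $r>j$ dividing $\binom{n}{j}$ lies in $\D(n,j)$. Writing $\pi(j)$ for the number of primes up to $j$, we deduce that
\[
|\D(n,j)| \geqs \frac{\log\binom{n}{j}}{\log n} - \pi(j).
\]
If $n \geqs j^{6/5}$, then $\binom{n}{j} \geqs (n/j)^j \geqs n^{j/6}$. Otherwise, the bound $\binom{n}{j} \geqs 4^j/(2j+1)$ shows that the first term is at least $(\frac{5}{6}\log 4-o(1))j/\log j$. Since $\frac{5}{6}\log 4>1.15$, the prime number theorem gives $|\D(n,j)| \geqs j/(10\log j)$ for all sufficiently large $j$, and the result follows.
\end{proof}

\subsection{Arbitrary subgroups}

\begin{prop}\label{p:alt}
Theorem \ref{t:simple} holds if $T=A_n$.
\end{prop}

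\begin{proof}
Since $|T|>F(k)$, we have $\Aut(T)=S_n$, and the prime number theorem provides at least $k+3$ odd primes in $(n/2,n]$. For at least three of these primes $r$, the subgroup $R$ contains an $r$-cycle. Choose an $r$-cycle $x \in R$ and an $r'$-cycle $y \in R$, where $r$ and $r'$ are primes with $n/2<r \leqs r'-4$. Their supports intersect, so both lie in one orbit $\Delta$ of $R$.

The group induced by $R$ on $\Delta$ is primitive, because its order is divisible by a prime greater than $|\Delta|/2$. As $r \leqs |\Delta|-3$, it contains ${\rm Alt}(\Delta)$ by Jordan's theorem \cite[Theorem 13.9]{W}. The normal closure of $x$ in $R$ fixes every point outside $\Delta$, so it is ${\rm Alt}(\Delta)$. Therefore $A_{n-j} \leqs R \leqs S_{n-j} \times S_j$, where $j=n-|\Delta|<n/2$, and $j \geqs 1$ since $R \ne T$. Each odd prime in $\D(n,j)$ yields a class disjoint from $R$, whence $|\D(n,j)| \leqs k+1$.
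\end{proof}

\section{Groups of Lie type}\label{s:lie}

Most of this section is devoted to the following strong form of Theorem \ref{t:simple}. The groups ${\rm L}_2(p)$ are treated in Section \ref{ss:l2}.

\begin{thm}\label{t:lie}
Let $T$ be a finite simple group of Lie type, not isomorphic to ${\rm L}_2(p)$ for a prime $p$. If $|T|>F(k)$ and $R<T$, then there is a prime $r$ such that more than $k$ $\Aut(T)$-classes of elements of order $r$ in $T$ are disjoint from $R$.
\end{thm}

Throughout the section we assume $|T|>F(k)$. Write $T=(X_{\sigma})'$, where $X$ is a simple adjoint algebraic group of rank $\ell$ over $\overline{\mathbb{F}}_p$ and $\sigma$ is a Steinberg endomorphism. Let $q=p^f$ be the usual field parameter, as in ${\rm L}_n(q)$, ${\rm U}_n(q)$ or ${}^2B_2(q)$. If $\ell \geqs 12$, then $T$ is classical and we write $n \geqs 13$ for the dimension of its natural module.

\subsection{Large primitive prime divisors}\label{ss:nt}

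\begin{lem}\label{l:nt}
Let $p$ be a prime and let $K \geqs 3$.
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[{\rm (i)}] If $a \geqs 3$ and $P^{+}(\Phi_a(p)) \leqs Ka$, then $a$ and $\log\log p$ are at most $K^{c_1\log\log K}$.
\item[{\rm (ii)}] If $P^{+}(p^2-1) \leqs K$, then $\log\log p \leqs c_1K$.
\end{itemize}
\end{lem}

\begin{proof}
By \cite[Theorem 1.1]{St}, we have
\[
P^{+}(\Phi_a(p)) > a\exp\left(\frac{\log a}{104\log\log a}\right)
\]
once $a$ exceeds an absolute constant. (For an integer base, the threshold in \cite{St} depends only on the number of its prime divisors.) So in (i) we get $\log a = O(\log K\log\log K)$.

Next, let $g$ be an integer polynomial of degree $d \geqs 2$ without repeated roots, and let $b \ne 0$ be an integer. By \cite[Theorem 2.1]{BEG}, every integer solution of $g(x)=by^3$ with $x \ne 0$ satisfies
\[
\log |x| \leqs (6d)^{378d^3}B^{72d^3},
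\]
where $B$ is the largest absolute value of $b$ and the coefficients of $g$. In (i), write $\Phi_a(p)=by^3$ with $b$ cube-free. The product of the primes up to $Ka$ is at most $4^{Ka}$, so $b \leqs 16^{Ka}$, and the coefficients of $\Phi_a$ are at most $2^a$ in absolute value. Thus $\log\log p=O(Ka^4)$, which completes the proof of (i). The same argument with $g=x^2-1$ gives (ii).
\end{proof}

Set $K=c_2k$, where $c_2$ is a large integer. We choose $c_2$ first, and then take $c$ large in terms of $c_2$. Consider the integers $e$ with
\[
1 \leqs e \leqs 30 \;\mbox{ if $\ell \leqs 11$}, \qquad n/3 \leqs e \leqs 2n \;\mbox{ if $\ell \geqs 12$}.
\]
For each of them, $\log|T|=O((ef)^2\log p)$. If $ef \geqs 3$, define $r_e=P^{+}(\Phi_{ef}(p))$. Since $|T|>F(k)$, Lemma \ref{l:nt}(i) gives $r_e>Kef$. In particular, $r_e$ does not divide $ef$, so $p$ has order $ef$ modulo $r_e$.

Suppose $\ell \leqs 11$ and $f \leqs 2$. Then $r_0=P^{+}(p^2-1)$ exceeds $2K$ by Lemma \ref{l:nt}(ii), and we put $r_e=r_0$, where $e \in \{1,2\}$ is the order of $q$ modulo $r_0$. Note that $e=1$ if $f=2$.

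We have now defined a prime $r_e$ for each $e$ in the above range, except for a single value $e_0 \in \{1,2\}$ when $\ell \leqs 11$ and $f=1$. In all cases,
\begin{equation}\label{e:re}
r_e>Kef \mbox{ and $q$ has order $e$ modulo $r_e$.}
\end{equation}

In Sections \ref{ss:small}--\ref{ss:large} we assume that $T \ne {\rm L}_2(p)$ and that Theorem \ref{t:lie} fails for $R$. Let $M$ be a maximal subgroup of $T$ containing $R$, and set $A=\Aut(T)$. Then
\begin{equation}\label{e:hyp}
\mbox{for each prime $r$, at most $k$ $A$-classes of elements of order $r$ in $T$ avoid $M$.}
\end{equation}
In each case we will obtain a contradiction.

\subsection{Groups of small rank}\label{ss:small}

Assume $\ell \leqs 11$.

\begin{lem}\label{l:rank}
Whenever $r_e$ is defined, $M$ and $T$ have the same $r_e$-rank.
\end{lem}

\begin{proof}
Put $r=r_e$ and let $S$ be a Sylow $r$-subgroup of $T$ containing one of $M$. As $c_2$ is large, $r$ does not divide $|X_{\sigma}:T|$ or the order of the Weyl group $W$ of $X$. Now $S$ normalises a maximal torus of $X$ by \cite[II.5.19]{SS}, so it lies in that torus. Hence $S$ is abelian, and a Frattini argument shows that $N_X(S)/C_X(S)$ is a section of $W$. Let $E=\{x \in S : x^r=1\}$ have order $r^d$, and let $\Gamma$ be the group induced by $N_A(S)$ on $E$. Then
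\[
|\Gamma| \leqs |W||{\rm Out}(T)| \leqs c_3f.
\]

If $x$ and $x^g$ lie in $S$, where $g \in A$, then $S$ and $S^g$ are Sylow subgroups of $C_T(x^g)$. It follows that $A$-conjugate elements of $E$ lie in the same $\Gamma$-orbit. Suppose $M$ has $r$-rank less than $d$. An element of $E$ with an $A$-conjugate in $M$ has one in $E \cap M$, so there are at most $|\Gamma|r^{d-1}$ such elements. The other elements of $E$ represent at least
\[
\frac{r^d-|\Gamma|r^{d-1}}{|\Gamma|} \geqs \frac{r}{|\Gamma|}-1 > \frac{K}{c_3}-1>k
\]
distinct $A$-classes, provided $c_2 \geqs 3c_3$. This contradicts \eqref{e:hyp}.
\end{proof}

For the rest of Section \ref{ss:small} we exclude the Suzuki and Ree groups. We may then take $\sigma$ to be the product of the standard $q$-Frobenius map and a graph automorphism $\gamma$ of order at most $3$.

\begin{lem}\label{l:lp}
One of the following holds:
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
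\item[{\rm (i)}] $M$ lies in a proper closed $\sigma$-stable subgroup $Z$ of $X$ with $|Z:Z^{\circ}| \leqs c_4$.
\item[{\rm (ii)}] $M \leqs X_{\tau}$, where $\tau$ is a Steinberg endomorphism and $\tau^j=\sigma$ for a prime $j$.
\end{itemize}
\end{lem}

\begin{proof}
We use a theorem of Larsen and Pink \cite[Theorem 0.5]{LP}. For each simple root system, it provides a representation $\rho$ of the split adjoint group, defined over $\mathbb{Z}$, with the following property. A finite subgroup of $X$ either stabilises a subspace in $\rho$ that is not $X$-invariant, or lies between $(X_{\tau})'$ and $X_{\tau}$ for a Steinberg endomorphism $\tau$ such that $(X_{\tau})'$ is simple.

In the first case, let $Z_0$ be the stabiliser of the subspace and set $Z=\bigcap_{i \in \mathbb{Z}}\sigma^i(Z_0)$. This is a proper closed $\sigma$-stable subgroup containing $M$. Each $\sigma^i(Z_0)$ is the stabiliser of a subspace in one of the representations $\rho$, $\rho\gamma$, $\rho\gamma^2$. So $Z$ is defined in $X$ by linear equations in the matrix entries of these representations, and B\'{e}zout's theorem bounds $|Z:Z^{\circ}|$ in terms of the root system alone.

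In the second case we may assume that $|M|>c_4$ with $c_4$ large, since otherwise (i) holds with $Z=M$. Then $(X_{\tau})'=O^{p'}(X_{\tau})$, and this group is centralised by $\sigma$, so $\sigma=\tau^j$ for some $j \geqs 1$ by \cite[Lemma 2.5.7]{GLS}. Here $j \geqs 2$ since $M \ne T$, and we can make $j$ prime by replacing $\tau$ with a power.
\end{proof}

Let $\nu$ be the number of positive roots of $X$.

\begin{lem}\label{l:borel}
Let $Y$ be a proper closed connected subgroup of $X$. If $Y/R_u(Y)$ has rank $\ell'$ and $\nu'$ positive roots, then $\nu'+\ell' \leqs \nu$.
\end{lem}

\begin{proof}
If $Y$ is not reductive, then it lies in a proper parabolic subgroup $P$, by the Borel--Tits theorem. In this case $\nu'+\ell'$ is at most the dimension $\nu+\ell-\dim R_u(P)$ of a Borel subgroup of $P/R_u(P)$. Take a simple root occurring in $R_u(P)$. Summing the simple roots along the path from it to each node of the Dynkin diagram gives $\ell$ roots of $R_u(P)$, so $\dim R_u(P) \geqs \ell$, as required.

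Now let $Y$ be reductive with maximal torus $S$. Counted with multiplicity, the nonzero weights of $S$ on $\Lie(X)$ form at most $\nu$ pairs $\pm\chi$, and those on $\Lie(Y)$ form exactly $\nu'$ pairs. So there are at most $\nu-\nu'$ such pairs on $\Lie(X)/\Lie(Y)$. Suppose $\nu-\nu'<\ell'$. Then a nontrivial subtorus $S_0$ of $S$ acts trivially on this quotient, and hence
\[
\Lie(X)=\Lie(Y)+\Lie(C_X(S_0)).
\]
Therefore the orbit of the trivial coset under $C_X(S_0)$ is dense in $X/Y$. Since $S_0$ fixes this orbit pointwise, it acts trivially on $X/Y$. This is impossible, because $X$ is simple and $Y \ne X$.
\end{proof}

We also need some facts from \cite{BM} (see also \cite[Chapters 24 and 25]{MT}). Let $L$ be a connected reductive group of rank $\ell'$ with $\nu'$ positive roots, defined over $\mathbb{F}_q$ with Frobenius map $\sigma$. Then
\begin{equation}\label{e:order}
|L_{\sigma}|=q^{\nu'}\prod_{e}\Phi_e(q)^{b(e)}, \qquad \sum_e\varphi(e)b(e)=\nu'+\ell', \qquad b(e) \leqs \ell'.
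\end{equation}
Unless $L$ is a torus, both $b(1)$ and $b(2)$ are positive. Moreover, $L$ has a $\sigma$-stable torus whose group of fixed points is $(C_{\Phi_e(q)})^{b(e)}$. Suppose $q$ has order $e$ modulo a prime $r$ that exceeds every $i$ with $b(i)>0$. Then $r$ divides no other cyclotomic factor in \eqref{e:order}, so this torus contains a Sylow $r$-subgroup of $L_{\sigma}$, and the $r$-rank of $L_{\sigma}$ is $b(e)$. Since $c_2$ is large, this applies to $r=r_e$ whenever $\dim L \leqs \dim X$.

\begin{prop}\label{p:small}
Theorem \ref{t:lie} holds if $\ell \leqs 11$ and $T$ is not a Suzuki or Ree group.
\end{prop}

\begin{proof}
Write $a(e)$ for the exponents in \eqref{e:order} when $L=X$, and note that $a(e)=0$ for $e>30$. We consider the two cases in Lemma \ref{l:lp}.

\vs

\noindent \emph{Case 1. $M \leqs Z$}

\vs

Put $Y=Z^{\circ}$ and $L=Y/R_u(Y)$, with the notation of \eqref{e:order}. As $r_e>c_4$ and $r_e \ne p$, a Sylow $r_e$-subgroup of $M$ embeds in $L_{\sigma}$. So Lemma \ref{l:rank} gives $b(e) \geqs a(e)$ whenever $r_e$ is defined. If $f \geqs 2$ then this holds for all $e$, and thus $\nu'+\ell' \geqs \nu+\ell$, contrary to Lemma \ref{l:borel}.

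If $f=1$, then the inequality holds for all $e \ne e_0$. Since $\varphi(e_0)=1$ and $a(e_0) \leqs \ell$, we obtain
\[
\nu \geqs \nu'+\ell' \geqs \nu+\ell-a(e_0)+b(e_0) \geqs \nu+b(e_0).
\]
Hence $b(e_0)=0$, so $L$ is a torus and $\nu=\ell' \leqs \ell$. This forces $\ell=1$ and $T={\rm L}_2(p)$, which we have excluded.

\vs

\noindent \emph{Case 2. $M \leqs X_{\tau}$}

\vs

By Lemma \ref{l:rank}, it suffices to find a prime $r_e$ that divides $|T|$ but not $|X_{\tau}|$. If $X_{\tau}$ is a Suzuki or Ree group, then $j=2$ and $X_{\tau}$ is ${}^2B_2(q)$, ${}^2G_2(q)$ or ${}^2F_4(q)$. Here $p \leqs 3$, so $f \geqs 3$, and we take $r_2$, $r_3$ or $r_3$, respectively.

Otherwise, $X_{\tau}$ has field parameter $q_0$ with $q=q_0^j$. Let $h$ be the largest even integer with $a(h)>0$. Then $hf \geqs 4$, so $q_0$ has order $hj$ modulo $r_h$. It is therefore enough to check that $\Phi_{hj}$ does not occur in the order formula for $X_{\tau}$. If $X_{\tau}$ and $X_{\sigma}$ have the same twisted type, then each $\Phi_i$ that occurs has $i \leqs h+1<hj$. If not, then $X_{\sigma}$ is untwisted and there are four possibilities:
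\[
\begin{array}{llll} \hline
\mbox{Type of $X_{\tau}$} & j & hj & \mbox{Factors $\Phi_i$ of $|X_{\tau}|$} \\ \hline
{}^2A_{\ell},\; \ell \geqs 2 & 2 & 4\lceil \ell/2 \rceil & \mbox{$i \leqs \ell+1$ if $4$ divides $i$} \\
{}^2D_{\ell},\; \ell \geqs 4 & 2 & 4\ell-4 & i \leqs 2\ell \\
{}^2E_6 & 2 & 24 & i \leqs 18 \\
{}^3D_4 & 3 & 18 & i \leqs 12 \\ \hline
\end{array}
\]
In none of them does $\Phi_{hj}$ occur.
\end{proof}

\subsection{Suzuki and Ree groups}\label{ss:suz}

\begin{prop}\label{p:suz}
Theorem \ref{t:lie} holds if $T$ is ${}^2B_2(q)$, ${}^2G_2(q)$ or ${}^2F_4(q)$.
\end{prop}

\begin{proof}
Here $f \geqs 3$. Set $e=4$, $6$ or $12$, respectively. Both $r_1$ and $r_e$ divide $|T|$, so they divide $|M|$ by Lemma \ref{l:rank}. The maximal subgroups of $T$ are listed in \cite[Tables 8.16 and 8.43]{BHR} and \cite{Mal}. Those of order divisible by $r_e$ are
\[
(q \pm \sqrt{2q}+1){:}4, \quad (q \pm \sqrt{3q}+1){:}6, \quad (q^2 \pm \sqrt{2q^3}+q \pm \sqrt{2q}+1){:}12,
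\]
in the three cases, for a suitable choice of sign. (Subfield subgroups do not arise, since $p$ has order $ef$ modulo $r_e$.) So $|M|$ divides $e\Phi_e(q)$, which is not divisible by $r_1$.
\end{proof}

\subsection{Classical groups of large rank}\label{ss:large}

Now assume $\ell \geqs 12$. Let $V$ be the natural module, of dimension $n \geqs 13$ over $\mathbb{F}_Q$. Here $Q=q^u$, where $u=2$ if $T$ is unitary and $u=1$ otherwise. As usual, $q$ is odd if $T$ is orthogonal and $n$ is odd. Put $w=\lfloor n/2 \rfloor$ and $s_d=r_{ud}$ for $w \leqs d \leqs n$. Then $Q$ has order $d$ modulo $s_d$, while $p$ has order $udf$.

We identify an element of order $s_d$ in $T$ with its unique lift of order $s_d$ in ${\rm GL}(V)$. Call such an element \emph{homogeneous} if all its nontrivial eigenvalues lie in the set $\{\lambda^{\pm p^i} : i \geqs 0\}$ for a single $\lambda \in \overline{\mathbb{F}}_p$.

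\begin{lem}\label{l:hom}
Every homogeneous element of $T$ has an $A$-conjugate in $M$. In particular, if $d>n/2$ and $s_d$ divides $|T|$, then $s_d$ divides $|M|$.
\end{lem}

\begin{proof}
Let $x$ be homogeneous of order $s_d$. The group $A$ is induced by semilinear maps of $V$, together with the inverse-transpose map in the linear case. So if two nontrivial powers $x^a$ and $x^b$ are $A$-conjugate, then comparing eigenvalues shows that $ab^{-1}$ lies in the subgroup of $(\mathbb{Z}/s_d\mathbb{Z})^{\times}$ generated by $-1$ and $p$. This subgroup has order at most $2udf$. By \eqref{e:re}, the nontrivial powers of $x$ therefore meet at least $(s_d-1)/(2udf) \geqs K/2>k$ distinct $A$-classes. One of these classes meets $M$ by \eqref{e:hyp}, and hence so does $x^A$.

If $d>n/2$, then an element of order $s_d$ has only one nontrivial irreducible constituent on $V$, so it is homogeneous.
\end{proof}

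\begin{lem}\label{l:asch}
Either $M$ is reducible, or $T={\rm Sp}_n(q)$ with $q$ even and $M={\rm O}_n^{\pm}(q)$.
\end{lem}

\begin{proof}
Choose $d$ and $d'$ in the interval $(n/2,n-2]$ to be consecutive integers if $T$ is linear, consecutive odd integers if $T$ is unitary, and consecutive even integers otherwise. Then $s_d$ and $s_{d'}$ divide $|T|$, and hence $|M|$, and both exceed $2n+1$.

By Aschbacher's theorem, $M$ belongs to one of the collections $\C_1, \ldots, \C_8$ described in \cite[Chapter 4]{KL}, or to the collection $\mathcal{S}$ of almost simple irreducible subgroups. By the main theorem of \cite{GPPS} (see also \cite[Theorem 2.2]{GM}), if a member of $\mathcal{S}$ has order divisible by a primitive prime divisor $s>2d+1$ of $Q^d-1$ with $d>n/2$, then $n \leqs 9$. So $M \notin \mathcal{S}$. If $M$ lies in $\C_2$, $\C_4$, $\C_6$ or $\C_7$, then $Q$ has order at most $n/2$ modulo each prime divisor $s \ne p$ of $|M|$ with $s>n+1$, so these collections do not arise. Nor does $\C_5$, since $s_d$ does not divide $|{\rm GL}_n(Q_0)|$ for any proper subfield $\mathbb{F}_{Q_0}$ of $\mathbb{F}_Q$.

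Suppose $M \in \C_3$ corresponds to a field extension of prime degree $b$. Then $d$ divides $bi$ for some $i \leqs n/b$, so $d=bi$. Similarly, $b$ divides $d'$. Hence $b=2$ and $T$ is symplectic or orthogonal, and we may assume $d \equiv 0 \pmod{4}$ and $d' \equiv 2 \pmod{4}$. If $M$ is of type ${\rm GU}_{n/2}(q)$, then $s_d$ does not divide $|M|$. If $M$ is of type ${\rm Sp}_{n/2}(q^2)$ or ${\rm O}_{n/2}^{\epsilon}(q^2)$, then $s_{d'}$ does not divide $|M|$. So $M \notin \C_3$.

Finally, suppose $M \in \C_8$ and $T$ is linear, and label $d$ and $d'$ so that $d$ is even. Then $s_d$ does not divide $|{\rm GU}_n(q^{1/2})|$, and $s_{d'}$ does not divide $|{\rm Sp}_n(q)|$ or $|{\rm O}_n^{\epsilon}(q)|$. Only the cases in the statement remain.
\end{proof}

\begin{prop}\label{p:large}
Theorem \ref{t:lie} holds if $\ell \geqs 12$.
\end{prop}

\begin{proof}
Elements of order $s_n$ are irreducible, and $s_n$ does not divide $|{\rm O}_n^{+}(q)|$. So if $s_n$ divides $|T|$, then Lemmas \ref{l:hom} and \ref{l:asch} imply that $T={\rm Sp}_n(q)$ and $M={\rm O}_n^{-}(q)$, with $q$ even. If $s_n$ does not divide $|T|$, then $T$ is ${\rm U}_n(q)$ with $n$ even, $\O_n(q)$ with $n$ odd, or ${\rm P\O}_n^{+}(q)$.

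In all four cases we can write $V=(V_1 \oplus V_2) \perp V_0$, where $V_1$ and $V_2$ are totally singular of dimension $w$ and $\dim V_0 \leqs 1$. Let $x \in T$ have order $s_w$ and act irreducibly on $V_1$, dually on $V_2$ and trivially on $V_0$. Then $x$ is homogeneous. Every $A$-conjugate of $x$ has the same form, so by Lemma \ref{l:hom} we may assume $x \in M$.

Suppose $M={\rm O}_n^{-}(q)$. Two $x$-invariant quadratic forms that polarise to the given symplectic form differ by the square of an $x$-invariant linear form. Since $C_V(x)=0$, they are equal. But $x$ preserves the form for which $V_1$ and $V_2$ are totally singular, and this has plus type. This is a contradiction.

In the other three cases, $M$ stabilises a subspace $U$ with $1 \leqs \dim U \leqs n/2$. Put $d=n-2$ if $T={\rm P\O}_n^{+}(q)$ and $d=n-1$ otherwise. By Lemma \ref{l:hom}, $M$ contains an element $y$ of order $s_d$. As $y$ is irreducible on the $d$-space $[V,y]$, we have $U \leqs C_V(y)$ and thus $\dim U \leqs 2$. Since $U$ is also $x$-invariant and $w \geqs 6$, it follows that $n$ is odd and $U=V_0$. Now $y$ acts faithfully on the plus-type space $U^{\perp}=V_1 \oplus V_2$, which is impossible because $s_{n-1}$ does not divide $|{\rm O}_{n-1}^{+}(q)|$.
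\end{proof}

Propositions \ref{p:small}, \ref{p:suz} and \ref{p:large} together prove Theorem \ref{t:lie}.

\subsection{Two-dimensional linear groups}\label{ss:l2}

Let $T={\rm L}_2(p)$ with $p \geqs 13$ prime, so $\Aut(T)={\rm PGL}_2(p)$. We use the description of the conjugacy classes in \cite[Section 4.1]{BH}. For an odd prime divisor $r$ of $p^2-1$, the Sylow $r$-subgroups are cyclic, and there are $(r-1)/2$ classes of elements of order $r$ in both $T$ and ${\rm PGL}_2(p)$. The elements of order $p$ form two classes in $T$ and one in ${\rm PGL}_2(p)$. There is one class of involutions in $T$, and one in ${\rm PGL}_2(p) \setminus T$.

\begin{prop}\label{p:l2tab}
The values of $\kappa(G)$ in Table \ref{tab:main} are correct if $G$ has socle ${\rm L}_2(p)$.
\end{prop}

\begin{proof}
The elements of odd prime order $r \ne p$ are derangements if and only if $r$ does not divide $|H|$, which accounts for the term $\theta(p \pm 1)$. If $H=P_1$, then the elements of order $p$ have fixed points. The involutory derangements in ${\rm PGL}_2(p)$ are those lying in a cyclic subgroup of order $p+1$, and they belong to $T$ if and only if $p \equiv 3 \pmod{4}$. If $H$ is dihedral, then it meets each class of involutions in $G$, and every element of order $p$ is a derangement.
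\end{proof}

\begin{prop}\label{p:l2}
Theorem \ref{t:simple} holds if $T={\rm L}_2(p)$. Moreover, under its hypotheses $|R|$ is divisible by a prime greater than $5$.
\end{prop}

\begin{proof}
In Section \ref{ss:nt} we saw that $r_0=P^{+}(p^2-1)$ exceeds $2K$. Thus $r_0>5$ and $(r_0-1)/2>k$, so $r_0$ divides $|R|$. In particular, $R$ is not $A_4$, $S_4$ or $A_5$, and Dickson's classification of the subgroups of $T$ shows that $R$ lies in $P_1$, $D_{p-1}$ or $D_{p+1}$. In the first two cases $\theta(p+1) \leqs \delta(T,R) \leqs k$, and in the third $\theta(p-1) \leqs \delta(T,R) \leqs k$.
\end{proof}

The sporadic groups and the Tits group have order at most $F(1)$ when $c$ is large. So Theorem \ref{t:simple} follows from Proposition \ref{p:alt}, Theorem \ref{t:lie} and Proposition \ref{p:l2}.

\begin{rem}\label{r:many}
We have also shown that if $T$ is any nonabelian simple group with $|T|>F(k)$, then $T$ has more than $k$ $\Aut(T)$-classes of elements of some prime order $r$. Indeed, we can take $r=3$ for $A_n$ and $r=r_0$ for ${\rm L}_2(p)$, and otherwise apply Theorem \ref{t:lie} with $R=1$. This is a quantitative form of \cite[Theorem 1.1]{AS}.
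\end{rem}

\section{Primitive and transitive groups}\label{s:final}

We now deduce Theorems \ref{t:main} and \ref{t:trans}. All our statements remain true when $c$ is increased. Let $F_0$ be the function $F$ for a value of $c$ that suffices in Sections \ref{s:sym} and \ref{s:lie}, and increase $c$ so that $F(k) \geqs F_0(k)^{3k}k!$ for all $k$. Recall that $|\Aut(T)| \leqs |T|^2$ for every finite simple group $T$, since $T$ is $2$-generated.

\subsection{Almost simple groups}

\begin{lem}\label{l:prim}
Let $L$ be an almost simple primitive group with socle $T$ and point stabiliser $J$. If $|T|>F_0(k)$ and $\delta(T,J \cap T) \leqs k$, then $(L,J)$ appears in Table \ref{tab:main} and $\kappa(L) \leqs k+2$.
\end{lem}

\begin{proof}
Put $R=J \cap T$, so $(T,R)$ is $k$-exceptional by Theorem \ref{t:simple}. If $T=A_n$, then $J$ preserves the unique orbit of $R$ of length greater than $n/2$, and by maximality $J$ is the stabiliser of a $j$-set. If $T={\rm L}_2(p)$, then $|J|$ has a prime divisor greater than $5$ by Proposition \ref{p:l2}, so $J$ is a Borel subgroup or the normaliser of a maximal torus (see \cite[Tables 8.1 and 8.2]{BHR}). The bound on $\kappa(L)$ can be read off from (E1)--(E3) and Table \ref{tab:main}.
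\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $T$ be the socle of $G$, so $|T|>F_0(k)$. Each $\Aut(T)$-class in $T$ that avoids $H$ is a union of $G$-classes of derangements, whence $\delta(T,H \cap T) \leqs \kappa(G)$. Now apply Lemma \ref{l:prim}, together with Propositions \ref{p:sets} and \ref{p:l2tab}.
\end{proof}

\subsection{Transitive groups}

\begin{proof}[Proof of Theorem \ref{t:trans}]
For (i), assume that $G$ is not elusive and $|G|>F(k)$. Then $m \leqs k$ by Theorem \ref{t:red}. Since $C_G(N)$ is semiregular, its order is at most $|\O| \leqs |N|$, so
\[
|G| \leqs |N||\Aut(N)| \leqs |T|^{3m}m!
\]
and thus $|T|>F_0(k)$. The subgroup $R=T_1 \cap H$ is proper in $T_1$, because $H$ permutes the $T_i$ transitively and does not contain $N$. An element of $T_1$ with no $T_1$-conjugate in $R$ has no $N$-conjugate in $H$, so it is a derangement. Moreover, $G$-conjugate elements of $T_1$ are conjugate under $\Aut(T_1)$. Hence $\delta(T_1,R) \leqs k$, and we apply Theorem \ref{t:simple}.

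For (ii), we use constant tuples and diagonal subgroups in the manner of \cite[Lemma 2.1]{FHS}. Assume $|T|>F(k+m)$ and identify each $T_i$ with $T$. Conjugation by $G$ preserves the multiset of $\Aut(T)$-classes of the coordinates of an element of $N$. Suppose $R_i \ne T$ for some $i$. If the $\Aut(T)$-class of $x \in T$ avoids $R_i$, then $(x, \ldots, x)$ is a derangement. Therefore $\delta(T,R_i) \leqs k$, and $(T,R_i)$ is $k$-exceptional.

Otherwise, $H \cap N$ is a proper subdirect subgroup of $T^m$. By Scott's lemma, each of its elements has two coordinates in the same $\Aut(T)$-class. By Remark \ref{r:many}, there is a prime $r$ such that $T$ has $t>k+m$ $\Aut(T)$-classes of elements of order $r$. Any element of $N$ whose coordinates lie in $m$ distinct classes from this collection is a derangement, so $\kappa(G) \geqs \binom{t}{m} \geqs t>k$. This is a contradiction.
\end{proof}

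The next result shows that the dependence on $m$ is needed. Its pigeonhole step is a known device from the study of covering subgroups (see \cite{Pr,FHS}).

\begin{prop}\label{p:ex}
Let $T$ be a nonabelian finite simple group and set $m=|T|+1$. For every $k \geqs 0$, there is a finite transitive group $G$ with $\kappa(G)=k$ that has $T^m$ as a minimal normal subgroup.
\end{prop}

\begin{proof}
We first recall a standard construction of a finite group $B$ with an epimorphism $B \to S_m$ whose kernel contains all elements of prime order. Write $S_m=\Lambda/J$ with $\Lambda$ free of finite rank, and put $B=\Lambda/J_0$, where $J_0=[J,J]J^{m!}$. Suppose $g \in \Lambda$ has prime order $r$ modulo $J$. Since $\langle g \rangle J$ is free, its epimorphism onto $C_r$ with kernel $J$ lifts to a homomorphism to $C_{r^2}$. This homomorphism kills $J_0$ but not $g^r$. So $gJ_0$ does not have prime order, as required.

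Let $B$ act regularly and let $E={\rm M}_{11} \wr B$ in product action on a set $\Gamma$ of size $12^{|B|}$, so $E$ is elusive. Let $\Sigma$ be the set of cosets in $T \wr S_m$ of the core-free subgroup $\{x \in T^m : x_1=x_2\}$. Every element of $T^m$ has two equal coordinates, so it fixes a point of $\Sigma$.

Set $G=T^m{:}E$, where $E$ permutes the coordinates through $E \to B \to S_m$. Then $T^m$ is a minimal normal subgroup, and $G$ acts faithfully on $\Sigma \times \Gamma$ through its quotients $T \wr S_m$ and $E$. This action is transitive, since the base group of $E$ is trivial on $\Sigma$ and transitive on $\Gamma$. An element of prime order in $G$ fixes a point of $\Gamma$. Its image in $S_m$ is trivial, so it also fixes a point of $\Sigma$. Thus $\kappa(G)=0$.

For $k \geqs 1$, choose a prime $s \equiv 1 \pmod{k}$ that does not divide $|G|$, and let $L$ be the subgroup $C_s{:}C_{(s-1)/k}$ of ${\rm AGL}_1(s)$. In the action of $G \times L$ on $\Sigma \times \Gamma \times \mathbb{F}_s$, the derangements of prime order are the nontrivial translations in $L$, and they form $k$ classes.
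\end{proof}

\subsection{Product actions}

We end with a converse to Theorem \ref{t:trans}(i) for primitive groups.

\begin{prop}\label{p:prod}
Let $\mathcal{X}$ be a family of finite primitive groups, none of which is affine or elusive. Then $\kappa$ is bounded on $\mathcal{X}$ if and only if there is a constant $b$ such that the following hold for every $G \in \mathcal{X}$ with $|G|>b$:
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[{\rm (i)}] $T^m \leqs G \leqs L \wr S_m$ in product action, where $1 \leqs m \leqs b$ and $L$ is a group in Table \ref{tab:main} with socle $T$ and $\kappa(L) \leqs b$.
\item[{\rm (ii)}] If $T=A_n$, then each derangement of prime order in $G$ that normalises at least two simple factors of $T^m$ has order at least $n/b$.
\end{itemize}
\end{prop}

\begin{proof}
Let $G \in \mathcal{X}$ satisfy $\kappa(G) \leqs k$ and $|G|>F(k)$. In the notation of the proof of Theorem \ref{t:trans}(i), we have $m \leqs k$, $|T|>F_0(k)$ and $\delta(T_1,R) \leqs k$. So $R \ne 1$ by Remark \ref{r:many}, and $T_1$ is not semiregular. By the O'Nan--Scott theorem, $G \leqs L \wr S_m$ in product action, where $L$ is almost simple and primitive with socle $T$, and $R$ is a point stabiliser in $T$. Lemma \ref{l:prim} now gives (i) for any $b \geqs k+2$.

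Suppose $T=A_n$ and $g=(g_1, \ldots, g_m)\pi \in G$ is a derangement of prime order $r$, where $\pi$ has at least two fixed points. By Remark \ref{r:sharp}, we may assume that $\pi$ fixes $1$ and $2$, and that $g_1$ is a derangement. Replacing $g_2$ by any $y \in Tg_2$ with $y^r=1$ gives another derangement of order $r$ in $G$. There are at least $\lfloor n/(2r) \rfloor$ possible cycle-shapes for $y$. They give distinct classes, since conjugation preserves the multiset of cycle-shapes at the fixed coordinates. Hence $r>n/(2k+2)$ and (ii) follows.

Conversely, assume (i) and (ii), and let $g=(g_1, \ldots, g_m)\pi \in G$ be a derangement of prime order $r$. By Remark \ref{r:sharp}, $L$ has a derangement of order $r$, so there are at most $b$ choices for $r$. Up to conjugation by $L^m$, the element $g$ is determined by $\pi$ and the $L$-classes of the $g_i$ with $i$ fixed by $\pi$. If there is only one such $i$, then $g_i$ is a derangement and there are at most $b$ choices for its class. If there are several, then $L$ has at most $b+3$ classes of elements $y$ with $y^r=1$. For $T=A_n$ this follows from (ii). For $T={\rm L}_2(p)$ it holds because either $r \in \{2,p\}$ or $(r-1)/2 \leqs \kappa(L)$. Since $|L:T| \leqs 2$, we conclude that $\kappa(G) \leqs 2^m m!\,b(b+3)^m$, which is bounded in terms of $b$.
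\end{proof}

\end{document}
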